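\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{example}[Def]{Example}

\newcommand{\Rationals}{{\mathbb Q}}
\newcommand{\LOS}{{\mbox{${\mathcal L}{\mathcal O}{\mathcal S}$}}}
\newcommand{\notperp}{\mathbin{\not\perp}}
\newcommand{\nz}{^{\bullet}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Morphisms of linear orthogonality spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex

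\noindent The one-dimensional subspaces of an anisotropic Hermitian space form a linear orthogonality space, and the morphisms between such spaces are the lineations that preserve orthogonality. Paseka and Vetterlein represented these morphisms by generalised semiunitary maps when the domain has finite dimension $\geq 3$ and is positive definite over a Baer ordered $\star$-field with a Euclidean fixed field.

We determine all morphisms, over arbitrary involutive skew fields and in any dimension $\geq 3$. Each of them consists of the reduction with respect to a valuation of the domain, followed by maps that send the residue spaces into mutually orthogonal subspaces. On the residue spaces of dimension $\geq 3$, these maps are semiunitary.

It follows that a morphism is induced by a generalised semiunitary map if and only if its image is irreducible. This always holds if the domain has an orthonormal basis, whatever the scalars are. Over fields, we characterise the finite-dimensional spaces all of whose morphisms are of this kind, and over number fields we make the criterion explicit.

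{\it Keywords:} Orthogonality space; Hermitian space; lineation; valuation; residue space; generalised semiunitary map

{\it MSC:} 81P10; 06C15; 51A10; 12J20

\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Two pure states of a quantum system can be told apart with certainty exactly if they are orthogonal, and a remarkably large part of the Hilbert space model is encoded in this one relation. By Uhlhorn's version of Wigner's Theorem \cite{Uhl}, for instance, a bijection of the states that preserves orthogonality in both directions comes from a unitary or antiunitary operator, provided that the dimension is at least $3$. In the approach going back to Birkhoff and von Neumann \cite{BiNe}, however, the complex numbers are not given in advance. One is led to a Hermitian space over some skew field, and it is natural to ask which maps preserve orthogonality in this generality.

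A framework for the question was set up by Paseka and Vetterlein \cite{PaVe1}. Their category \LOS\ consists of the linear orthogonality spaces of finite rank. From rank $4$ on, these are the projective spaces $P(H)$ of Hermitian spaces $H$, and the morphisms are the maps preserving both orthogonality and collinearity. The main result of \cite{PaVe1} concerns a positive definite space $H$ of finite dimension $\geq 3$ over a Baer ordered $\star$-field whose fixed field is Euclidean. It states that every morphism defined on $P(H)$ is induced by a generalised semiunitary map, that is, by a map that is semilinear with respect to a place and preserves the inner product up to factors.

The hypotheses serve two purposes. First, they exclude two-valued measures, which in turn guarantees that the image of every line has at least three points. For such non-degenerate maps, a generalised Fundamental Theorem of Projective Geometry is available \cite{Mach,Fau}. Second, the inner product is shown to be preserved by means of the commutativity of the scalars and an orthogonal basis of vectors of equal length. Whether a broader class of spaces can be covered is left open in \cite[Section~7]{PaVe1}.

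The other results known to us restrict either the scalars or the maps. Pankov and Vetterlein \cite{PnVe} settled the case of real and complex Hilbert spaces of any dimension $\geq 3$, relying on Gleason's Theorem. Over skew fields, bijective maps were studied by Rodman and \v Semrl \cite{RoSe} and adjointable maps by Paseka and Vetterlein \cite{PaVe2}.

In this paper, we impose neither kind of restriction. Degenerate morphisms then do occur, already for positive definite spaces over $\Rationals$, and so the representation has to take a different form. We use valuations of $H$, by which we mean certain preorders that compare vectors by their order of magnitude. A valuation sorts the points of $P(H)$ into types and provides for each type a residue space, which is again Hermitian. We show that the morphisms are exactly the following maps: we first pass to the residue spaces of some valuation, and we then map the latter into mutually orthogonal subspaces of the codomain. On a residue space of dimension $\geq 3$, the second step is given by a semiunitary map. On a residue space of dimension $2$, it may be any orthogonality-preserving map into a line.

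Generalised semiunitary maps correspond to the case of a single type. Consequently, every non-degenerate morphism is induced by such a map, with no assumption on the skew field or on the form. Moreover, the conclusion of the main theorem of \cite{PaVe1} holds as soon as $H$ has an orthogonal basis of vectors of equal length. No order, commutativity, or condition on measures is needed. For finite-dimensional spaces over fields, we obtain a condition that is both necessary and sufficient.

Two of our ingredients have a history. Hales and Straus \cite{HaSt} and Carter and Vogt \cite{CaVo} found that valuations govern even the degenerate collinearity-preserving maps. The former treated colourings of projective planes and spaces over fields, the latter maps between Desarguesian planes, in both cases without an orthogonality relation. We owe to them the idea of reading off a valuation from a degenerate map. Furthermore, for a given valuation of the scalars, types and residue spaces are familiar from Springer's Theorem and its generalisations \cite{Lam,RTW} and from the theory of non-classical orthomodular spaces \cite{GrKu}. Our task is to produce from an arbitrary morphism a valuation that is compatible with the inner product. The construction is elementary and does not distinguish between degenerate and non-degenerate maps.

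Section~\ref{sec:Hermitian} contains the basic definitions and first properties of morphisms. Valuations and their residue spaces are introduced in Section~\ref{sec:Valuations}, and in Section~\ref{sec:Construction} we associate a valuation with each morphism. The classification follows in Section~\ref{sec:LOS}. Section~\ref{sec:Fields} treats commutative scalars, and Section~\ref{sec:Conclusion} lists what remains open.

\section{Hermitian spaces and their morphisms}
\label{sec:Hermitian}

Our terminology follows \cite{PaVe1}. A {\it $\star$-sfield} is a skew field $K$ with an involutorial antiautomorphism $^\star$. A {\it Hermitian space} over $K$ is a left linear space $H$ with a biadditive form such that
\[ (\alpha x, \beta y) = \alpha (x,y) \beta^\star, \qquad (y,x) = (x,y)^\star, \qquad (x,x) \neq 0 \text{ for } x \neq 0. \]
The characteristic is arbitrary and so is, unless stated otherwise, the dimension. We call $(x,x)$ the {\it length} of $x$. Finite-dimensional subspaces possess orthogonal bases and orthogonal complements.

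We put $H\nz = H \setminus \{0\}$, we denote the span of $x$ by $[x]$, and we equip $P(H) = \{ [x] \colon x \in H\nz \}$ with the orthogonality relation $\perp$. For $x \in H\nz$, we will make frequent use of the vector
\[ x^\circ \;=\; (x,x)^{-1} x. \]
We have $(x,x^\circ) = (x^\circ,x) = 1$, $\;x^{\circ\circ} = x$, and $(\alpha x)^\circ = (\alpha^\star)^{-1} x^\circ$. The orthogonal projection of a vector $u$ onto $[x]$ is $(u,x)\,x^\circ$.

Throughout, $H$ and $H'$ are Hermitian spaces over $K$ and $K'$, respectively. A {\it lineation} is a map sending collinear points to collinear points.

\begin{definition}
A {\it morphism} $\phi \colon P(H) \to P(H')$ is a lineation such that $[x] \perp [y]$ implies $\phi([x]) \perp \phi([y])$.
\end{definition}

In finite dimensions, these are the morphisms of \LOS\ \cite[Theorem~6.1]{PaVe1}. If $H$ and $H'$ have the same finite dimension $n$, every orthogonality-preserving map is a morphism, because a line is the orthocomplement of $n-2$ mutually orthogonal points; cf.\ \cite[Lemma~1]{PnVe}.

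When $\phi$ is understood, we write $\wh x = \phi([x])$ for $x \in H\nz$, and $\wh 0 = \{0\}$. For a morphism, $\wh x \neq \wh y$ implies $\wh{x \pm y} \subseteq \wh x + \wh y$, a fact that we will use without mention. As every line is spanned by an orthogonal pair, a map $\phi$ is a morphism if and only if
\begin{equation} \label{fml:morphism}
\wh x \perp \wh y \quad\text{and}\quad \wh{x+y} \subseteq \wh x + \wh y \qquad \text{for all orthogonal } x, y \in H\nz.
\end{equation}

A subring $F$ of $K$ is a {\it valuation ring} if it contains $\alpha$ or $\alpha^{-1}$ for each $\alpha \neq 0$. Its non-units form an ideal, and a ring homomorphism $\rho \colon F \to K'$ having this ideal as its kernel is a {\it place}. A {\it generalised semilinear map} is a $\rho$-semilinear map $U \colon L \to H'$, defined on an $F$-submodule $L$ of $H$, such that each one-dimensional subspace contains an $x \in L$ with $U(x) \neq 0$. It {\it induces} the map sending $[x]$, for any such $x$, to $[U(x)]$. We call $U$ {\it generalised semiunitary} if there are $\lambda \in K$ and $\lambda' \in K'$ such that
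\[ (U(x),U(y)) \;=\; \rho\big((x,y)\lambda\big)\,\lambda' \qquad \text{for all } x, y \in L. \]
If in addition $F = K$, and hence $L = H$, we call $U$ {\it semiunitary}. In this case, $\rho$ is an embedding of $K$ into $K'$, not necessarily surjective.

The following proposition is essentially known. Its proof combines the Fundamental Theorem of Projective Geometry with a result of Piziak, for whose semilinear version see \cite{PaVe2}. We include the short argument.

\begin{proposition} \label{prop:injective}
Any semiunitary map induces an injective morphism. If $\dim H \geq 3$, any injective morphism $\phi \colon P(H) \to P(H')$ arises in this way.
\end{proposition}

\begin{proof}
A semiunitary map $U$ sends orthogonal vectors $x, y \in H\nz$ to orthogonal non-zero vectors. Hence (\ref{fml:morphism}) holds and $[U(x)]$, $[U(y)]$, $[U(x+y)]$ are distinct. Any two distinct points are of the form $[x], [y]$ or $[x], [x+y]$ for such $x$ and $y$, so the induced map is injective.

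Let $\phi$ be an injective morphism and $\dim H \geq 3$. Then $[z] \subseteq [x]+[y]$ implies $\wh z \subseteq \wh x + \wh y$, and the image of $\phi$ is not contained in a line. By \cite[Theorem~10.1.3]{FaFr}, a map with these two properties is induced by a map $U \colon H \to H'$ that is semilinear with respect to some embedding $\rho \colon K \to K'$. For $y \in H\nz$, put $\lambda_y = (U(y^\circ),U(y))$. From $x - (x,y)y^\circ \perp y$ we get
\[ (U(x),U(y)) \;=\; \rho((x,y))\,\lambda_y \qquad\text{for all } x \in H. \]
If $y$ and $y'$ are linearly independent, we may choose $x \perp y'$ such that $(x,y) = 1$, and we obtain $\lambda_{y+y'} = \lambda_y$. By symmetry, $\lambda_y = \lambda_{y'}$. It follows that $\lambda_y$ does not depend on $y$.
\end{proof}

For the rest of this section, we fix a morphism $\phi \colon P(H) \to P(H')$. Its failure to be injective is recorded by the following relations. For orthogonal $x, y \in H\nz$, we write
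\[ x \lhd y \quad\text{if}\quad \wh{y-x} = \wh y, \qquad\qquad x \unlhd y \quad\text{if}\quad \wh{y-x} \neq \wh x. \]
Thus $x \unlhd y$ is the negation of $y \lhd x$. Moreover, $x \lhd y$ implies $x \unlhd y$, and we then say that $x \unlhd y$ holds {\it strictly}. Since $\wh{y-x} \subseteq \wh x + \wh y$, we have $x \lhd y$ if and only if $\wh{y-x} \perp \wh x$. Both relations are preserved when $x$ and $y$ are multiplied by the same non-zero scalar.

\begin{lemma} \label{lem:lhd}
Let $x, y, z \in H\nz$.
\begin{enumerate}[{\rm(i)}]
\item If $x \perp y$, then $x \lhd y$ is equivalent to $-y^\circ \lhd x^\circ$, and likewise for $\unlhd$.
\item Let $y \perp z$ and let $w \in H$ be orthogonal to $y$ and $z$. Then $z \lhd y$ implies $z \lhd y+w$, and likewise for $\unlhd$.
\item Let $x, y \perp z$ and $x \unlhd z \unlhd y$, at least one of these two relations being strict. Then $\wh{y-x} = \wh y$.
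\item Let $x, y, z$ be mutually orthogonal and $x \unlhd z \unlhd y$. Then $x \unlhd y$. Moreover, $x \lhd y$ if and only if $x \lhd z$ or $z \lhd y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $y - x \perp x^\circ + y^\circ$. The images of these two vectors are thus orthogonal subspaces of $\wh x + \wh y$, and the first is $\wh y$ exactly if the second is $\wh x$. The statement on $\unlhd$ follows by negation and multiplication by $-1$.

(ii) We have $\wh{y+w-z} \subseteq \wh{y-z} + \wh w$, and $\wh w$ is orthogonal to $\wh{y-z}$ and to $\wh z$. If $z \lhd y$, the right-hand side is orthogonal to $\wh z$ and hence $z \lhd y+w$. If $y+w \lhd z$, then $\wh z \subseteq \wh{y-z} + \wh w$, hence $\wh z = \wh{y-z}$, that is, $y \lhd z$.

(iii) The hypothesis implies $x \neq y$, and we have $\wh{y-x} \perp \wh z$. Assume that $x \lhd z$. Then $\wh{z-x} = \wh z \neq \wh{y-z}$, hence $\wh{y-x} \subseteq \wh{y-z} + \wh z \subseteq \wh y + \wh z$, and so $\wh{y-x} = \wh y$. Assume that $z \lhd y$, that is, $\wh{y-z} = \wh y$. Then $\wh{y-x} \neq \wh y$ would imply $\wh{z-x} \subseteq \wh{y-x} + \wh y \perp \wh z$, contrary to $x \unlhd z$.

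(iv) If one of the given relations is strict, then $x \lhd y$ by (iii). If $y \lhd x$ held, (iii) applied to $y \lhd x \unlhd z$ would yield $y \lhd z$. Hence $x \unlhd y$ in any case. If neither given relation is strict, we also have $y \unlhd z \unlhd x$ and thus $y \unlhd x$.
\end{proof}

Given an orthogonal basis $e_1, \ldots, e_n$, we call the subspaces $[e_i]$ the {\it axes}. Each vector is uniquely a sum of non-zero vectors on distinct axes, which we call its {\it components}.

\begin{lemma} \label{lem:injectivity}
Let $e_1, \ldots, e_n$ be an orthogonal basis of $H$, where $n \geq 3$. Assume that $x \lhd y$ does not hold for any non-zero vectors $x$, $y$ on distinct axes. Then $\phi$ is injective.
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{fml:support}
u \notperp e_i \quad\text{implies}\quad \wh u \notperp \wh{e_i}.
\end{equation}
Let $z$ be the component of $u$ on $[e_i]$ and suppose that $\wh u \perp \wh z$. As $\wh u$ is contained in the sum of the images of the components of $u$, there is a further component $y$ such that $\wh u \notperp \wh y$. Write $u = y+z+w$. Then $\wh u$ is spanned by a vector $a+b$, where $a \in \wh{y+z}$ and $b \in \wh w$. Since $b \perp \wh y, \wh z$, we have $a \neq 0$ and $a \perp \wh z$. This means $-z \lhd y$, which was excluded.

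Suppose now that $\wh u = \wh v$ but $[u] \neq [v]$. Choose $i$ such that $u \notperp e_i$. By (\ref{fml:support}), also $v \notperp e_i$, and after rescaling $v$ we may assume that $d = v-u \perp e_i$. Choose $k$ such that $d \notperp e_k$, and $j \neq i,k$. There is a non-zero $y \in [e_j]$ such that exactly one of $u$ and $u-y$ is orthogonal to $e_j$. By (\ref{fml:support}), $\wh{u-y} \neq \wh u = \wh v$. Since $y = u-(u-y)$ and $d+y = v-(u-y)$, both $\wh y$ and $\wh{d+y}$ lie in the two-dimensional space $\wh u + \wh{u-y}$. Both are orthogonal to $\wh{e_i}$, whereas $\wh u$ is not. Hence $\wh{d+y} = \wh y \perp \wh{e_k}$. But $d+y \notperp e_k$, contradicting (\ref{fml:support}).
\end{proof}

\section{Valuations and residue spaces}
\label{sec:Valuations}

This section provides the means to construct morphisms. A valuation ring of a skew field need not be invariant under conjugation and thus need not come with a value group. For this reason, we compare vectors directly.

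For a total preorder $\preceq$, we write $x \prec y$ if $y \preceq x$ fails, and $x \asymp y$ if $x \preceq y \preceq x$.

\begin{definition} \label{def:valuation}
A {\it valuation} of $H$ is a total preorder $\preceq$ on $H$ such that, for all $x, y, z \in H$ and $\alpha \in K$:
\begin{itemize}
\item[(V1)] $0 \prec x$ if $x \neq 0$;
\item[(V2)] $x \preceq y$ implies $\alpha x \preceq \alpha y$;
\item[(V3)] $x, y \preceq z$ implies $x+y \preceq z$;
\item[(V4)] $x \perp y$ implies $x \preceq x+y$;
\item[(V5)] $x \preceq y$ implies $y^\circ \preceq x^\circ$, provided that $x, y \neq 0$.
\end{itemize}
Vectors $x, y \in H\nz$ are of the same {\it type} if $\alpha x \asymp y$ for some $\alpha \in K$.
\end{definition}

From (V2) and (V3) alone, we see that $-x \asymp x$ and that $x \prec y$ implies $y \pm x \asymp y$. By (V3) and (V4), a sum of mutually orthogonal vectors is equivalent under $\asymp$ to its largest summand. The implication in (V5) is an equivalence, and so is the one in (V2) if $\alpha \neq 0$.

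\begin{example} \label{ex:Krull}
Let $K$ be commutative and let $v$ be a Krull valuation of $K$ with value group $\Gamma$. We call $v$ {\rm admissible} for $H$ if
\[ v(\alpha^\star) = v(\alpha) \quad\text{and}\quad 2\,v((x,y)) \geq v((x,x)) + v((y,y)) \]
for all $\alpha \in K$ and $x, y \in H$. In this case, let $x \preceq y$ mean $v((x,x)) \geq v((y,y))$. This is a valuation of $H$. Indeed, {\rm (V1)} and {\rm (V2)} are clear, {\rm (V3)} follows by expanding $(x+y,x+y)$, {\rm (V4)} follows from $(x,x) = (x,x+y)$, and {\rm (V5)} from $(x^\circ,x^\circ) = (x,x)^{-1}$. Two vectors are of the same type exactly if the values of their lengths agree modulo $2\Gamma$.
\end{example}

Let $\preceq$ be a valuation of $H$. For $z \in H\nz$, we put
\begin{align*}
F_z &= \{ \alpha \in K \colon \alpha z \preceq z \}, & L_z &= \{ x \in H \colon x \preceq z \}, \\
I_z &= \{ \alpha \in K \colon \alpha z \prec z \}, & N_z &= \{ x \in H \colon x \prec z \}.
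\end{align*}
By (V1)--(V3), $F_z$ is a subring of $K$, and a non-zero $\alpha$ lies outside $F_z$ exactly if $\alpha^{-1} \in I_z$. Hence $F_z$ is a valuation ring and $I_z$ is its ideal of non-units. Furthermore, $L_z$ and $N_z$ are $F_z$-modules such that $I_z L_z \subseteq N_z$. Therefore
\[ H_z \;=\; L_z / N_z \]
is a linear space over the skew field $K_z = F_z/I_z$. We call it the {\it residue space} at $z$ and we indicate residue classes by a bar. The non-zero vectors of $H_z$ are the classes $\bar x$ such that $x \asymp z$.

\begin{lemma} \label{lem:residue}
Let $z \in H\nz$ and $\delta = (z,z)$. Then $\alpha \mapsto \delta \alpha^\star \delta^{-1}$ leaves $F_z$ and $I_z$ invariant and thus makes $K_z$ a $\star$-sfield. Moreover,
\[ (\bar x, \bar y) \;=\; \overline{(x,y)\,\delta^{-1}}, \qquad x, y \in L_z, \]
makes $H_z$ a Hermitian space over $K_z$.
\end{lemma}

\begin{proof}
The form $(x,y)\delta^{-1}$ on $H$ is Hermitian with respect to the involution $\alpha \mapsto \delta\alpha^\star\delta^{-1}$. Passing to this form does not affect orthogonality and replaces each $x^\circ$ by $\delta x^\circ$, so that $\preceq$ remains a valuation. We may hence assume that $\delta = 1$, that is, $z^\circ = z$.

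Let $\alpha \neq 0$. By (V5), $\alpha z \preceq z$ is equivalent to $z \preceq (\alpha^\star)^{-1} z$ and hence to $\alpha^\star z \preceq z$. The same applies to $\prec$. Thus $F_z$ and $I_z$ are invariant.

Let $y \asymp z$. Then $y^\circ \asymp z$ by (V5), and by (V4) we have
\[ (x,y)\,z \;\asymp\; (x,y)\,y^\circ \;\preceq\; x \qquad\text{for all } x \in H. \]
Hence $(x,y) \in F_z$ if $x \in L_z$, and $(x,y) \in I_z$ if $x \in N_z$. These two statements extend to $y \in N_z$, because then $y = (y+z)-z$ and $y+z \asymp z$. In view of the invariance of $I_z$, the form on $H_z$ is well-defined. It is anisotropic, as $y \asymp z$ implies $(y,y)z \asymp (y,y)y^\circ = y \asymp z$.
\end{proof}

\begin{lemma} \label{lem:lifting}
Let $z \in H\nz$.
\begin{enumerate}[{\rm(i)}]
\item Finitely many mutually orthogonal non-zero vectors of $H_z$ possess mutually orthogonal representatives in $L_z$.
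\item Let $B$ be an orthogonal basis of $H$. Then some member of $B$ has the type of $z$. If those of this type are rescaled so as to be $\asymp z$, their classes form an orthogonal basis of $H_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_1, \ldots, x_k$ be representatives and let $x_1, \ldots, x_{k-1}$ be mutually orthogonal already. The scalars $(x_k,x_i)(x_i,x_i)^{-1}$, $i<k$, belong to $I_z$. Hence we may replace $x_k$ by $x_k - \sum_{i<k} (x_k,x_i)(x_i,x_i)^{-1}x_i$.

(ii) The vector $z$ is equivalent to its largest component. Moreover, the components of any $x \in L_z$ lie in $L_z$, and those that are not of the type of $z$ lie in $N_z$.
\end{proof}

From now on, $Z$ denotes a set containing exactly one vector of each type. If $H$ is finite-dimensional, Lemma~\ref{lem:lifting}(ii) shows that
\begin{equation} \label{fml:dimension}
\dim H \;=\; \sum_{z \in Z} \dim H_z.
\end{equation}
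Each point of $P(H)$ is spanned by a vector $x \asymp z$ for a unique $z \in Z$, and $x$ is determined up to a unit of $F_z$. Consequently, any family of maps $\psi_z \colon P(H_z) \to P(H')$, $z \in Z$, gives rise to the map
\begin{equation} \label{fml:assemble}
\phi \colon P(H) \to P(H'), \quad [x] \mapsto \psi_z([\bar x]), \qquad\text{where } x \asymp z \in Z.
\end{equation}

\begin{definition}
A valuation $\preceq$ of $H$ is {\it adapted} to a morphism $\phi \colon P(H) \to P(H')$ if:
\begin{itemize}
\item[(A1)] $x \prec y$ implies $\wh{y-x} = \wh y$;
\item[(A2)] if $x, y, w \in H\nz$ are mutually orthogonal and $x \asymp y \asymp w$, then $\wh{y-x} \neq \wh y$.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop:factorisation}
Let $\preceq$ be a valuation of $H$. A map $\phi \colon P(H) \to P(H')$ is a morphism fulfilling {\rm (A1)} if and only if it is given by {\rm (\ref{fml:assemble})}, where the $\psi_z$ are morphisms with mutually orthogonal images. In this case, {\rm (A2)} holds if and only if $\psi_z$ is injective whenever $\dim H_z \geq 3$.
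\end{proposition}

\begin{proof}
Let $\phi$ be given by (\ref{fml:assemble}) in the indicated way. If $x \prec y$, we may assume after a common rescaling that $y \asymp z \in Z$. Then $\overline{y-x} = \bar y$, which shows (A1). To verify (\ref{fml:morphism}), let $x, y \in H\nz$ be orthogonal. If their types differ, $\wh x \perp \wh y$ holds by the assumption on the images. Otherwise, it holds because the respective $\psi_z$ preserves orthogonality. If $x \prec y$ or $y \prec x$, then $\wh{x+y}$ equals $\wh y$ or $\wh x$ by (A1). If $x \asymp y$, we may assume that $x, y \asymp z \in Z$, and $\wh{x+y} \subseteq \wh x + \wh y$ because $\psi_z$ is a morphism.

Conversely, let $\phi$ be a morphism fulfilling (A1). Then $\psi_z([\bar x]) = \wh x$, where $x \asymp z$, is well-defined. By Lemma~\ref{lem:lifting}(i), $\psi_z$ inherits (\ref{fml:morphism}) from $\phi$. Let $x$ and $y$ be of different types and let $x'$ be the projection of $x$ onto $[y]$. Then $x' \preceq x$ by (V4), and $x' \asymp x$ is impossible. Hence $\wh x = \wh{x-x'} \perp \wh y$. Thus the images of the $\psi_z$ are mutually orthogonal.

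Finally, assume (A2) and let $\dim H_z \geq 3$. Orthogonal points of $P(H_z)$ have distinct images. Two distinct non-orthogonal points are of the form $[\bar y]$ and $[\bar y - \bar x]$, where $\bar x$ and $\bar y$ are orthogonal and non-zero. We choose a non-zero $\bar w \perp \bar x, \bar y$ and mutually orthogonal representatives $x, y, w$. By (A2), the two points have distinct images. For the reverse direction, let $x, y, w$ be as in (A2) and, without loss of generality, $y \asymp z \in Z$. Then $\dim H_z \geq 3$ and $[\bar y - \bar x] \neq [\bar y]$, so that the injectivity of $\psi_z$ yields $\wh{y-x} \neq \wh y$.
\end{proof}

\section{The valuation associated with a morphism}
\label{sec:Construction}

Our next aim is to find a valuation adapted to a given morphism $\phi \colon P(H) \to P(H')$. Up to and including Lemma~\ref{lem:adapted}, we assume that $3 \leq \dim H < \infty$. We fix an orthogonal basis and we let $X$ be the set of non-zero vectors on its axes.

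The relation $\lhd$ is not the order we are looking for, as it may have cycles of the form $x \lhd y \lhd -x \lhd -y \lhd x$. We will therefore rely only on comparisons that involve a third axis.

A {\it chain} from $x_0$ to $x_k$ is a sequence $x_0, \ldots, x_k \in X$ such that $x_{i-1} \perp x_i$ and $x_{i-1} \unlhd x_i$ for $i = 1, \ldots, k$. It is {\it strict} if $x_{i-1} \lhd x_i$ for some $i$, and {\it wide} if it meets at least three axes. For $x, y \in X$, we define
\[ x \prec y \quad\text{if there is a wide, strict chain from $x$ to $y$.} \]
This relation is transitive and invariant under multiplication by non-zero scalars. Note that a wide, strict chain keeps both properties when it is prolonged at either end.

\begin{lemma} \label{lem:short}
Let $x \prec y$. If $x \perp y$, there is a wide, strict chain $x, b, y$. If $[x] = [y]$, there is a wide, strict chain $x, b, c, y$, and then $x, b, y$ and $x, c, y$ are strict chains.
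\end{lemma}

\begin{proof}
Let us call an inner member $x_i$ of a chain a {\it corner} if $x_{i-1} \perp x_{i+1}$. A chain without corners alternates between two axes, so any wide chain has a corner. By Lemma~\ref{lem:lhd}(iv), omitting a corner from a strict chain leaves a strict chain.

Let $x_0, \ldots, x_k$ be a shortest wide, strict chain from $x$ to $y$. If $k = 2$, then $x \perp y$. Let $k \geq 3$. By minimality, omitting any corner leaves a chain that is not wide. Hence our chain meets exactly three axes and each corner is the only member on its axis. Pick a corner. As $k \geq 3$, one of its neighbours is an inner member, and by the previous sentence this neighbour is a corner as well. All other members lie on the third axis, so no two of them are consecutive. It follows that $k = 3$ and $[x] = [y]$, and that $x_1$ and $x_2$ are corners.
\end{proof}

\begin{lemma} \label{lem:order}
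Let $x, y, z \in X$.
\begin{enumerate}[{\rm(i)}]
\item $x \prec x$ does not hold.
\item $x \prec y$ implies $-x \prec y$, $\;x \prec -y$, and $y^\circ \prec x^\circ$.
\item $x \prec y$ implies $x \prec z$ or $z \prec y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, Lemma~\ref{lem:short} would provide a strict chain $x, b, x$. This is impossible by the definition of $\lhd$ and $\unlhd$.

(ii) Let $x_0, \ldots, x_k$ be a wide, strict chain from $x$ to $y$. If $-x \lhd x_1$, we replace $x_0$ by $-x$. If not, then $x_1 \unlhd -x$, hence $-x \unlhd -x_1 \unlhd x$, and we prolong the chain by these two steps. In both cases, $-x \prec y$, and multiplication by $-1$ gives $x \prec -y$. Moreover, $(-1)^k x_k^\circ, \ldots, -x_1^\circ, x_0^\circ$ is a wide, strict chain by Lemma~\ref{lem:lhd}(i). Since signs do not matter, $y^\circ \prec x^\circ$.

(iii) We begin with a special case.

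(a) If $a, z, c \in X$ are mutually orthogonal and $a \lhd z \lhd c$, then $a \prec z$ or $z \prec c$.

Proof of (a): By Lemma~\ref{lem:lhd}(i), $-z^\circ \lhd a^\circ$. Multiplying by $-(z,z)$, we get $z \lhd a'$, where $a' = -(z,z)\,a^\circ \in [a]$. If $a' \unlhd c$, the chain $z, a', c$ shows that $z \prec c$. Otherwise $c \lhd a'$, and the chain $z, c, a'$ shows that $z \prec a'$. This means $z^\circ \prec -a^\circ$, and $a \prec z$ follows by (ii).

Let now $x \prec y$. The chain provided by Lemma~\ref{lem:short} has three consecutive members $a, b, c$ that form a wide, strict chain. It suffices to show that $a \prec z$ or $z \prec c$.

{\it Case 1.} $z \perp a, c$. If $c \unlhd z$, then $a \prec z$, and if $z \unlhd a$, then $z \prec c$. Otherwise $a \lhd z \lhd c$, and (a) applies.

{\it Case 2.} $z \in [a]$. If $c \unlhd z$, then $a \prec z$. So let $z \lhd c$. If $z \unlhd b$, the wide chain $z, b, c$ is strict by Lemma~\ref{lem:lhd}(iv), and $z \prec c$. Otherwise $b \lhd z \lhd c$. By (a), we then have $z \prec c$ or $b \prec z$, and the latter implies $a \prec z$.

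{\it Case 3.} $z \in [c]$. If $z \unlhd a$, then $z \prec c$. So let $a \lhd z$. If $b \unlhd z$, the wide chain $a, b, z$ is strict, and $a \prec z$. Otherwise $a \lhd z \lhd b$. By (a), we then have $a \prec z$ or $z \prec b$, and the latter implies $z \prec c$.
\end{proof}

By Lemma~\ref{lem:order}(i),(iii) and transitivity, $\prec$ is the strict part of a total preorder $\preceq$ on $X$. We extend it to $H$: a non-zero vector is declared equivalent to a largest one of its components, and $0$ is placed strictly below all other vectors. Then (V1) and (V2) hold.

\begin{lemma} \label{lem:absorption}
Let $x \in X$ and $u \in H$ be such that $x \prec u$. Then $\wh{u-x} = \wh u$.
\end{lemma}

\begin{proof}
Suppose the contrary. As $u \neq 0, x$, the space $E = \wh u + \wh{u-x}$ is then two-dimensional and contains $\wh x$.

(a) Let $y$ be a component of $u$ and let $x, b, y$ be a strict chain. Let $v$ be the projection of $u$ onto the orthogonal complement of $[b]$. Then $\wh b \subseteq E$ and $\wh v = \wh x$.

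Proof of (a): By Lemma~\ref{lem:lhd}(ii), we have $x \unlhd b \unlhd v$, at least one relation being strict. By Lemma~\ref{lem:lhd}(iii), $\wh{v-x} = \wh v$. Hence $\wh u \subseteq \wh v + \wh b$ and $\wh{u-x} \subseteq \wh{v-x} + \wh b = \wh v + \wh b$, so that $E = \wh v + \wh b$. As $\wh x$ lies in $E$ and is orthogonal to $\wh b$, we get $\wh x = \wh v$.

(b) There is no component $y \in [x]$ of $u$ such that $x \prec y$.

Proof of (b): Otherwise, Lemma~\ref{lem:short} provides strict chains $x, b, y$ and $x, c, y$, where $b \perp c$. By (a), $E$ then contains the three mutually orthogonal subspaces $\wh x$, $\wh b$, $\wh c$.

By assumption, $x \prec y$ for some component $y$ of $u$. By (b), $y \perp x$, and by Lemma~\ref{lem:short} there is a strict chain $x, b, y$. Let $v$ be as in (a) and write $v = x' + y + w$, where $x' \in [x]$ and $w \perp x, y$. From $\wh v = \wh x$ we see that $x' \neq 0$ and $y + w \lhd -x'$. By Lemma~\ref{lem:lhd}(ii), $y \lhd -x'$. Thus $x \prec -x'$ and, by Lemma~\ref{lem:order}(ii), $x \prec x'$. As $x'$ is a component of $u$, this contradicts (b).
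\end{proof}

\begin{lemma} \label{lem:is-valuation}
The preorder $\preceq$ is a valuation of $H$ fulfilling {\rm (A1)}.
\end{lemma}

\begin{proof}
(V3): Let $x, y \in X$ lie on the same axis and let $x \prec y$. We claim that $y - x \asymp y$. For any $b \in X$ orthogonal to $y$, we have $x \prec y-b$ and hence $\wh{(y-x)-b} = \wh{y-b}$ by Lemma~\ref{lem:absorption}. Thus $y-x$ and $y$ stand in the same relations $\lhd$, $\unlhd$ to $b$, and one may be substituted for the other at either end of a chain. Since $y \prec y$ does not hold, the claim follows.

Consequently, if $s$ and $t$ lie on the same axis, we cannot have $s, t \prec s+t$, for then $t = (s+t)-s \asymp s+t$. Applying this to each axis, we obtain (V3).

(A1): Let $u \prec v$ and let $u_1, \ldots, u_k$ be the components of $u$. Each of them is $\prec v$, and $v - u_1 - \ldots - u_j \asymp v$ for all $j$ by (V2) and (V3). A $k$-fold application of Lemma~\ref{lem:absorption} gives $\wh{v-u} = \wh v$.

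(V4): If $x \perp y$ and $x+y \prec x$, then $x \neq 0$ and, by (A1), $\wh y = \wh{x-(x+y)} = \wh x$. This contradicts $\wh x \perp \wh y$.

(V5): On $X$, this condition holds by Lemma~\ref{lem:order}(ii). Let $u \in H\nz$ have the components $u_1, \ldots, u_k$, of which $u_1$ is a largest one. It suffices to show that $u^\circ \asymp u_1^\circ$. Since $(u_1^\circ,u) = 1$, the vector $u^\circ$ is the projection of $u_1^\circ$ onto $[u]$, and $u^\circ \preceq u_1^\circ$ by (V4). Conversely, we have $u_1^\circ \preceq u_i^\circ$ and hence $(u_i,u_i)\,u_1^\circ \preceq u_i \preceq u$ for each $i$. Summation gives $(u,u)\,u_1^\circ \preceq u$, that is, $u_1^\circ \preceq u^\circ$.
\end{proof}

We call a valuation $\preceq$ {\it coarser} than a valuation $\preceq'$ if $x \prec y$ implies $x \prec' y$.

\begin{lemma} \label{lem:adapted}
The valuation $\preceq$ is adapted to $\phi$, and it is coarser than any other valuation adapted to $\phi$.
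\end{lemma}

\begin{proof}
By Lemma~\ref{lem:is-valuation} and Proposition~\ref{prop:factorisation}, $\phi$ is of the form (\ref{fml:assemble}). Let $\dim H_z \geq 3$. We show that $\psi_z$ is injective, applying Lemma~\ref{lem:injectivity} to the basis of $H_z$ from Lemma~\ref{lem:lifting}(ii). The non-zero vectors on its axes are the classes of the $x \in X$ with $x \asymp z$. If the hypothesis of Lemma~\ref{lem:injectivity} fails for $\psi_z$, there are thus orthogonal $x, y \in X$ such that $x \asymp y \asymp z$ and $x \lhd y$. Choose $w \in X$ on a third axis such that $w \asymp z$. If $y \unlhd w$, then $x \prec w$. If $w \unlhd x$, then $w \prec y$. Otherwise $x \lhd w \lhd y$, and $x \prec y$. Each case contradicts $x \asymp y \asymp w$. Hence (A2) holds.

Let $\preceq'$ be adapted to $\phi$. By (A1), $x \unlhd y$ implies $x \preceq' y$. For a wide, strict chain $a, b, c$, we thus have $a \preceq' b \preceq' c$, and (A2) excludes $a \asymp' c$. By Lemma~\ref{lem:short}, it follows that $x \prec y$ implies $x \prec' y$ for $x, y \in X$. Let finally $u, v \in H$ and $u \prec v$. Then $v$ has a component $y$ such that $x \prec y$, and hence $x \prec' y$, for all components $x$ of $u$. By (V3) and (V4), $u \prec' y \preceq' v$.
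\end{proof}

In particular, $\preceq$ does not depend on the chosen basis. This allows us to drop the assumption of a finite dimension.

\begin{theorem} \label{thm:valuation}
Let $\dim H \geq 3$ and let $\phi \colon P(H) \to P(H')$ be a morphism. Then there is a coarsest valuation of $H$ adapted to $\phi$.
\end{theorem}

\begin{proof}
For each subspace $W$ of finite dimension $\geq 3$, Lemma~\ref{lem:adapted} provides the coarsest valuation $\preceq_W$ of $W$ adapted to $\phi|_{P(W)}$. An adapted valuation restricts to an adapted valuation of any subspace. Hence $x \prec_W y$ implies $x \prec_{W'} y$ whenever $W \subseteq W'$.

Let $x \prec y$ if $x \prec_W y$ for some $W$, and let $x \preceq y$ if $y \prec x$ fails. On any finite set of vectors, $\preceq$ coincides with $\preceq_W$ for all sufficiently large $W$. Each instance of the axioms of a total preorder, of (V1)--(V5), and of (A1), (A2) involves finitely many vectors only. Thus $\preceq$ is a valuation adapted to $\phi$. It is the coarsest one because so is each $\preceq_W$.
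\end{proof}

\section{The morphisms of the category \LOS}
\label{sec:LOS}

We can now state the classification. Together with \cite[Theorems~5.4 and~6.1]{PaVe1}, it describes in particular all morphisms of \LOS\ whose domain has rank at least $4$.

\begin{theorem} \label{thm:main}
Let $H$ and $H'$ be Hermitian spaces over arbitrary $\star$-sfields and let $\dim H \geq 3$. A map $\phi \colon P(H) \to P(H')$ is a morphism if and only if there are a valuation $\preceq$ of $H$, a set $Z$ of representatives of its types, and maps $\psi_z \colon P(H_z) \to P(H')$, $z \in Z$, such that
\[ \phi([x]) \;=\; \psi_z([\bar x]) \qquad\text{whenever } x \asymp z \in Z \]
and the following conditions hold:
\begin{enumerate}[{\rm(1)}]
\item The images of the maps $\psi_z$ are mutually orthogonal.
\item If $\dim H_z \geq 3$, then $\psi_z$ is induced by a semiunitary map from $H_z$ to $H'$.
\item If $\dim H_z = 2$, then $\psi_z$ is an orthogonality-preserving map into a line of $P(H')$.
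\end{enumerate}
Among the valuations by means of which a given morphism can be so represented, there is a coarsest one.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:injective}, conditions (2) and (3) say that each $\psi_z$ is a morphism, which is injective if $\dim H_z \geq 3$. By Proposition~\ref{prop:factorisation}, $\phi$ is thus representable by means of $\preceq$ exactly if $\phi$ is a morphism to which $\preceq$ is adapted. It remains to apply Theorem~\ref{thm:valuation}.
\end{proof}

The maps in (3) are easily listed. A line is a disjoint union of orthogonal pairs, and each of these pairs may be mapped onto an arbitrary orthogonal pair of the target line.

We turn to the role of generalised semiunitary maps. A set of points is {\it irreducible} if it is not the union of two non-empty, mutually orthogonal subsets. The implication from (3) to (1) below was shown in \cite[Theorem~4.3]{PaVe1} for finite-dimensional spaces over fields, the domain having an orthogonal basis of vectors of equal length.

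\begin{theorem} \label{thm:semiunitary}
Let $\dim H \geq 3$. For a morphism $\phi \colon P(H) \to P(H')$, represented as in Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\phi$ is induced by a generalised semiunitary map.
\item $\phi$ is induced by a generalised semilinear map.
\item The image of each line has at least three elements.
\item The image of $\phi$ is irreducible.
\item The valuation $\preceq$ has only one type.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) holds by definition.

(2) $\Rightarrow$ (3): Let $U$ induce $\phi$. Any line is spanned by orthogonal vectors $x$, $y$ such that $U(x)$ and $U(y)$ are defined and non-zero. Then $U(x) \perp U(y)$, hence $[U(x)]$, $[U(y)]$, and $[U(x+y)]$ are distinct.

(3) $\Rightarrow$ (4): Let the image be the union of mutually orthogonal sets $A$ and $B$, and let $\wh x \in A$ and $\wh y \in B$. By (3), the image contains a third point of the line $\wh x + \wh y$. This point is orthogonal neither to $\wh x$ nor to $\wh y$, so it belongs neither to $B$ nor to $A$.

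(4) $\Rightarrow$ (5) follows from condition (1) of Theorem~\ref{thm:main}.

(5) $\Rightarrow$ (1): Let $Z = \{z\}$. Three mutually orthogonal non-zero vectors can be rescaled so as to be $\asymp z$, hence $\dim H_z \geq 3$. Thus $\psi_z$ is induced by a semiunitary map $V$. Let $\sigma \colon K_z \to K'$ be the associated embedding. Then $(V(\bar x),V(\bar y)) = \sigma((\bar x,\bar y))\lambda'$ for some $\lambda' \in K'$. The map $\rho \colon F_z \to K'$, $\alpha \mapsto \sigma(\bar\alpha)$ is a place, and $U \colon L_z \to H'$, $x \mapsto V(\bar x)$ is a generalised semilinear map inducing $\phi$. By Lemma~\ref{lem:residue},
\[ (U(x),U(y)) \;=\; \rho\big((x,y)(z,z)^{-1}\big)\,\lambda' \qquad\text{for all } x, y \in L_z. \qedhere \]
\end{proof}

\begin{theorem} \label{thm:equal-length}
Let $H$ be a Hermitian space of dimension $\geq 3$ over any $\star$-sfield. Assume that $H$ has an orthogonal basis of vectors of equal length, or that each one-dimensional subspace contains a vector of length $1$. Then every morphism $P(H) \to P(H')$ is induced by a generalised semiunitary map.
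\end{theorem}

\begin{proof}
Let $\preceq$ be a valuation of $H$ and let $x, y \in H\nz$ have the same length. If $x \preceq y$, then $y^\circ \preceq x^\circ$ and hence $y \preceq x$. Thus $x \asymp y$. Under either hypothesis, using Lemma~\ref{lem:lifting}(ii) for the first, there is only one type. Hence Theorem~\ref{thm:semiunitary} applies.
\end{proof}

A finite-dimensional positive definite space over a Baer ordered $\star$-field with a Euclidean fixed field has an orthonormal basis. The main result of \cite{PaVe1} is therefore a special case of Theorem~\ref{thm:equal-length}. Positive definiteness alone, on the other hand, does not suffice.

\begin{example} \label{ex:rational}
Let $H = \Rationals^3$, equipped with the form $aa' + bb' + 3cc'$. For an integer $a$, let $r(a) \in \{-1,0,1\}$ be its residue modulo $3$. For integers $a, b, c$ with greatest common divisor $1$, put
\[ \phi([(a,b,c)]) \;=\; \begin{cases} [(0,0,1)] & \text{if $3$ divides $a$ and $b$,} \\ [(r(a),r(b),0)] & \text{otherwise.} \end{cases} \]
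Let $aa'+bb'+3cc' = 0$. The two triples cannot both fall under the first case, because $3$ would then divide $cc'$. Moreover, $r(a)r(a')+r(b)r(b')$ is divisible by $3$ and hence equals $0$. Thus $\phi \colon P(H) \to P(H)$ preserves orthogonality and is a morphism. Its image has five points and is not irreducible, so $\phi$ is not induced by a generalised semilinear map.
\end{example}

\section{Hermitian spaces over fields}
\label{sec:Fields}

For commutative scalars, we can say exactly on which spaces a morphism as in Example~\ref{ex:rational} exists. The criterion refers to the admissible Krull valuations of Example~\ref{ex:Krull} only. We will use that the subrings of a field that contain a given valuation ring are valuation rings and are linearly ordered by inclusion; see, e.g., \cite{EnPr}.

\begin{theorem} \label{thm:fields}
Let $H$ be a Hermitian space of finite dimension $\geq 3$ over a $\star$-field $K$. The following are equivalent:
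\begin{enumerate}[{\rm(1)}]
\item For any Hermitian space $H'$, every morphism $P(H) \to P(H')$ is induced by a generalised semiunitary map.
\item For every Krull valuation $v$ of $K$ that is admissible for $H$, the values $v((x,x))$, $x \in H\nz$, lie in a single class modulo $2\Gamma$, where $\Gamma$ is the value group of $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $v$ be admissible and violate (2). The associated valuation of $H$ has $m \geq 2$ types, represented by $z_1, \ldots, z_m$, say. All residue spaces are Hermitian spaces over the residue field $k$ of $v$, with the involution induced by $^\star$. Let $K' = k(t_1, \ldots, t_m)$, where the $t_j$ are indeterminates fixed by the involution. Let $H'$ be the orthogonal sum of the spaces $K' \otimes_k H_{z_j}$, the $j$-th form being multiplied by $t_j$.

To see that $H'$ is anisotropic, it suffices to consider vectors with polynomial coordinates. We order the monomials lexicographically. As $H_{z_j}$ is anisotropic, the length of a non-zero vector of the $j$-th summand has a leading monomial of the form $t_j s^2$, where $s$ is a monomial. For distinct $j$, these leading monomials are distinct, so a sum of such lengths does not vanish.

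The inclusions $H_{z_j} \to H'$ are semiunitary. By Proposition~\ref{prop:factorisation}, they give rise to a morphism whose image is not irreducible. By Theorem~\ref{thm:semiunitary}, (1) fails.

(2) $\Rightarrow$ (1): Assume that (1) fails. By Theorem~\ref{thm:semiunitary}, $H$ has a valuation $\preceq$ whose types are represented by $z_1, \ldots, z_m$, where $m \geq 2$. As $K$ is commutative, $F_x$ depends only on the type of $x$ and is, by Lemma~\ref{lem:residue}, closed under $^\star$. For $j = 2, \ldots, m$, put
\[ M_j = \{ \alpha \in K \colon \alpha z_j \prec z_1 \}, \qquad G_j = \{ \beta \in K \colon \beta M_j \subseteq M_j \}. \]
Then $M_j$ is an additive group and $G_j$ is a ring, which by (V2) contains $F_{z_1}$ and $F_{z_j}$. Hence there is a largest one among the rings $G_j$, say $G_2$, and $G_2$ is a valuation ring containing $F_x$ for all $x \in H\nz$. Let $v$ be the corresponding Krull valuation.

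(a) $v$ is admissible for $H$.

Proof of (a): The ring $G_2^\star$ contains $F_{z_1}$. It is hence comparable with $G_2$ and thus equal to $G_2$. For $\alpha \neq 0$, the mutually inverse elements $\alpha^\star/\alpha$ and $\alpha/\alpha^\star$ are exchanged by $^\star$, so both lie in $G_2$. That is, $v(\alpha^\star) = v(\alpha)$. Let now $x, y \in H\nz$. Projecting $x$ onto $[y]$ and the result onto $[x]$, we get from (V4) that
\[ \frac{(x,y)(y,x)}{(x,x)(y,y)} \;\in\; F_x \;\subseteq\; G_2. \]
This is the required inequality.

(b) $v((z_1,z_1))$ and $v((z_2,z_2))$ are distinct modulo $2\Gamma$.

Proof of (b): Suppose not. Rescaling $z_2$ does not change $G_2$, so we may assume that $\gamma = (z_1,z_1)/(z_2,z_2)$ is a unit of $G_2$. Then $\gamma M_2 = M_2$, hence $1 \in M_2$ if and only if $\gamma \in M_2$. On the other hand, (V5) shows that $z_2 \prec z_1$ is equivalent to $z_1 \prec \gamma z_2$. As $z_1$ and $z_2$ are of different types, this says that $1 \in M_2$ if and only if $\gamma \notin M_2$, a contradiction.

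By (a) and (b), condition (2) fails.
\end{proof}

We finally evaluate the criterion for number fields, for which we need two classical facts. First, an anisotropic Hermitian space over a finite field has dimension at most $2$, and dimension $2$ requires an odd characteristic and the trivial involution. Second, let a field be complete under a discrete valuation with uniformiser $\pi$ and residue characteristic $\neq 2$, and let $q_0$, $q_1$ be diagonal quadratic forms whose coefficients are units. By Springer's Theorem \cite[Chapter~VI]{Lam}, $q_0 \perp \pi q_1$ is anisotropic if and only if the reductions of $q_0$ and $q_1$ are both anisotropic.

\begin{theorem} \label{thm:number-fields}
Let $H$ be a Hermitian space of finite dimension $\geq 3$ over a number field $K$. The following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item Some morphism defined on $P(H)$ is not induced by a semiunitary map.
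\item Some morphism defined on $P(H)$ is not induced by a generalised semiunitary map.
\item The involution of $K$ is the identity and, for some non-zero prime ideal $\mathfrak p$ not dividing $2$, the space $H$ remains anisotropic over the completion $K_{\mathfrak p}$.
\end{enumerate}
These conditions imply $\dim H \leq 4$.
\end{theorem}

\begin{proof}
The non-trivial Krull valuations of $K$ are the $\mathfrak p$-adic ones. They have the value group $\mathbb Z$ and a finite residue field.

(1) $\Rightarrow$ (2): Assume that (2) fails and let $\phi$ be a morphism. By Theorem~\ref{thm:semiunitary}, its valuation has a single residue space $H_z$, of dimension $\geq 3$. Hence $K_z$ is infinite and $F_z = K$. The map $U$ constructed in the proof of Theorem~\ref{thm:semiunitary} is thus semiunitary.

(2) $\Rightarrow$ (3): By Theorem~\ref{thm:fields}, some $\mathfrak p$-adic valuation $v$ is admissible and takes both even and odd values on the lengths. There are then two residue spaces, both over a finite field. By (\ref{fml:dimension}), $\dim H \leq 4$ and one of them is two-dimensional. Hence $\mathfrak p$ does not divide $2$ and $^\star$ acts trivially on the residue field. If $^\star$ were not the identity, $\mathfrak p$ would therefore be ramified over the fixed field and all lengths would have even values. Finally, we rescale an orthogonal basis such that the lengths have the values $0$ or $1$. The form then reads $q_0 \perp \pi q_1$, and by Lemma~\ref{lem:lifting}(ii) the reductions of $q_0$ and $q_1$ are, up to non-zero factors, the forms of the two residue spaces. Springer's Theorem yields (3).

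(3) $\Rightarrow$ (1): Let $v$ be the $\mathfrak p$-adic valuation and write the form again as $q_0 \perp \pi q_1$. Both reductions are anisotropic, hence of dimension $\leq 2$, hence non-zero. Thus even as well as odd values occur among the lengths. Let $x_i$ denote the projection of $x$ onto the $i$-th axis. The anisotropy of the reductions implies $v((x,x)) = \min_i v((x_i,x_i))$. Consequently,
\[ 2\,v((x,y)) \;\geq\; \min_i \big( v((x_i,x_i)) + v((y_i,y_i)) \big) \;\geq\; v((x,x)) + v((y,y)), \]
so that $v$ is admissible. By Theorem~\ref{thm:fields}, (2) holds and hence also (1).
\end{proof}

\begin{example}
Let $\Rationals^n$ carry the standard inner product, where $n \geq 3$, or any anisotropic symmetric form, where $n \geq 5$. By Theorems~\ref{thm:equal-length} and~\ref{thm:number-fields}, every orthogonality-preserving map from $P(\Rationals^n)$ to itself is induced by a linear map that preserves the form up to a factor. In particular, it is an automorphism.
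\end{example}

\section{Conclusion}
\label{sec:Conclusion}

The morphisms between the orthogonality spaces of Hermitian spaces are built from three ingredients: the passage to the residue spaces of a valuation, semiunitary maps, and arbitrary assignments of orthogonal pairs on two-dimensional residue spaces. Generalised semiunitary maps suffice exactly when the valuation has a single type.

Some questions remain. Over a non-commutative $\star$-sfield, we have not decided whether the existence of a valuation with several types always leads to a degenerate morphism. The residue spaces may then have different scalar skew fields and it is not clear that a common codomain exists. Moreover, we have not dealt with the linear orthogonality spaces of rank $3$ that do not arise from Hermitian spaces.

Finally, our approach bypasses two-valued measures but suggests where to look for them. A valuation of a finite-dimensional space with a residue space of dimension $1$ or $2$ gives rise to such a measure: we select one point from each maximal orthogonal subset of that residue space and assign $1$ to the points reducing to a selected one. It would be interesting to know whether, in dimensions $\geq 3$, every two-valued measure is of this form.

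\end{document}
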